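\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LX}{\mathcal{X}}
\newcommand{\LU}{\mathcal{U}}
\newcommand{\LV}{\mathcal{V}}
\newcommand{\LZ}{\mathcal{Z}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Sol}[1]{\mathsf{S}_{n\textnormal{-chord}}^{(#1)}}
\newcommand{\Quad}[1]{\mathsf{Q}^{(#1)}}
\newcommand{\tp}{\mathsf{T}}

\title{Gaudin Hamiltonians and the number of semi-classical\\
solutions to the chordal BPZ system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Wu proved that the semi-classical chordal Belavin--Polyakov--Zamolodchikov system in $n$ variables has exactly $2^n$ global real solutions, up to constants, when its eigenvalue $\lambda$ is positive, and none when $\lambda$ is negative. We give a short self-contained proof. For $\lambda>0$, the gradients of the solutions are, after a shift, the joint eigenvalues of $n$ commuting symmetric matrices of size $2^n$: the Gaudin Hamiltonians in a transverse field. A one-line recursion shows that the joint spectrum is simple, and first-order perturbation of eigenvalues gives exactness. No Schwarzian derivatives, quasi-exponentials, or Schubert calculus are needed. An appendix treats $\lambda=0$ by the same method.
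\end{abstract}

\tableofcontents

\section{Introduction}

Several Schramm--Loewner evolutions (SLEs) can be grown in any order when their drifts come from one partition function $\LZ$ that solves the Belavin--Polyakov--Zamolodchikov (BPZ) equations~\cite{BPZ,Dubedat}. In the chordal setting, $\LZ$ is a function on the chamber
\[
\LX_n=\{\bs x=(x_1,\ldots,x_n)\in\R^n: x_1<\cdots<x_n\}.
\]
If one writes $\LZ=\mathrm{e}^{-\LU/\kappa}$ and formally sends the SLE parameter $\kappa$ to zero, the BPZ equations with common eigenvalue $\lambda\in\R$ become
\begin{equation}\label{eqn::BPZ}
\frac12(\partial_j\LU)^2-\sum_{\ell\ne j}\left(\frac{2}{x_\ell-x_j}\partial_\ell\LU+\frac{6}{(x_\ell-x_j)^2}\right)=\lambda,
\qquad\text{for all }j\in[n]:=\{1,\ldots,n\}.
\end{equation}
Let $\Sol{\lambda}$ be the set of $C^1$ solutions $\LU:\LX_n\to\R$ of~\eqref{eqn::BPZ}, taken modulo additive constants. The purpose of this article is to give an elementary proof of the following theorem of Chen and Wu.

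\begin{theorem}[{\cite[Theorem~1.1]{ChenWu}}]\label{thm::main}
Fix $n\ge2$. Then
\[
\#\Sol{\lambda}=
\begin{cases}
2^n,&\text{if }\lambda>0;\\
0,&\text{if }\lambda<0.
\end{cases}
\]
For $\lambda>0$, every solution is smooth.
\end{theorem}

For $\lambda=0$, solutions were constructed in~\cite{PeltolaWang,ABKM,Zhang} in connection with real rational functions~\cite{EremenkoGabrielov}, and they were counted in~\cite[Appendix~A]{ChenWu}. For $\lambda>0$, the only earlier proof of Theorem~\ref{thm::main} that we know is the one in~\cite{ChenWu}. It first matches the possible values of $\nabla\LU$ with quasi-exponentials, using the Schwarzian derivative, a Lax matrix, and the Stokes phenomenon at an irregular singular point. It then quotes the enumeration, reality, and transversality theorems of Mukhin, Tarasov, and Varchenko~\cite{MTVquasi}. Finally, it derives exactness from B\'ezout's theorem and a Poisson bracket identity.

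The theorems of~\cite{MTVquasi} are themselves proved by means of the Gaudin model. We connect~\eqref{eqn::BPZ} to that model directly, and prove the little that we need about it from scratch. The only outside tools are the spectral theorem, the implicit function theorem, and the facts that, over a convex open set, coverings are trivial and closed one-forms are exact.

\subsection{Joint spectrum of Gaudin Hamiltonians}

\paragraph*{Quadratic equations.}
Set
\begin{equation}\label{eqn::shift}
c_{j\ell}:=\frac1{x_j-x_\ell}\quad(j\ne\ell),
\qquad
\LU=-2\sum_{j<\ell}\log(x_\ell-x_j)-4\LV.
\end{equation}
We check in Lemma~\ref{lem::shift} that~\eqref{eqn::BPZ} holds for $\LU$ exactly when $\bs t=\nabla\LV$ satisfies
\begin{equation}\label{eqn::quad}
t_j^2=\frac\lambda8+\sum_{\ell\ne j}c_{j\ell}(t_\ell-t_j),\qquad\text{for all }j\in[n].
\end{equation}
For $\bs x\in\LX_n$, we write $\Quad{\lambda}(\bs x)$ for the set of solutions $\bs t\in\R^n$ of~\eqref{eqn::quad}.

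\paragraph*{Gaudin Hamiltonians.}
Let $W$ be the $2^n$-dimensional Euclidean space of real functions $\psi$ on the subsets of $[n]$, with inner product $\langle\phi,\psi\rangle=\sum_S\phi(S)\psi(S)$. Define flips and swaps on $W$ by
\[
(F_j\psi)(S):=\psi(S\,\triangle\,\{j\}),\qquad (P_{j\ell}\psi)(S):=\psi(\tau_{j\ell}S),
\]
where $\triangle$ is the symmetric difference and $\tau_{j\ell}$ is the transposition of $j$ and $\ell$. For $a\in\R$ and $\bs x\in\LX_n$, the Gaudin Hamiltonians are
\begin{equation}\label{eqn::Gaudin}
T_j:=aF_j+G_j,\qquad\text{where }G_j:=\sum_{\ell\ne j}c_{j\ell}(P_{j\ell}-I).
\end{equation}
The \emph{joint spectrum} of operators $A_1,\ldots,A_n$ is the set of $\bs t\in\R^n$ for which the joint eigenspace $\bigcap_j\ker(A_j-t_j)$ is nonzero. We call it \emph{simple} if all these eigenspaces are lines.

\begin{proposition}\label{prop::spectrum}
Fix $n\ge2$, $\lambda>0$, and $\bs x\in\LX_n$. Set $a=\sqrt{\lambda/8}$. The operators $T_1,\ldots,T_n$ are symmetric and commute. Their joint spectrum is simple and equals $\Quad{\lambda}(\bs x)$.
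\end{proposition}

The proof, in Section~\ref{subsec::spectrum}, consists of evaluating the eigenvalue equation $T_j\psi=t_j\psi$ at a set $S$.
\begin{itemize}
\item For $j\notin S$, the equation expresses $\psi(S\cup\{j\})$ through the values of $\psi$ on sets of size $|S|$. So $\psi(\emptyset)$ and $\bs t$ determine $\psi$, and there are $2^n$ distinct joint eigenvalues.
\item For $S=\emptyset$ and $S=\{j\}$, the two equations combine into~\eqref{eqn::quad}. This system has no room for more than $2^n$ solutions.
\end{itemize}

The objects in Proposition~\ref{prop::spectrum} are well known, and we claim no novelty for its statement. The Hamiltonians go back to Gaudin~\cite{Gaudin} and, for $a\neq0$, to Sklyanin~\cite{Sklyanin}. The equations~\eqref{eqn::quad} for their eigenvalues appear in~\cite{BabelonTalalaev,FESG}. Links~\cite{Links} proved them as operator identities and obtained completeness for generic parameters; one-dimensionality of the joint eigenspaces is part of his genericity assumption. Simplicity of the spectrum for all real parameters is known in much greater generality~\cite{MTVquasi,FFR}, and the principle that symmetry and a cyclic vector force reality and simplicity is taken from~\cite{MTVquasi,MTVSchubert,FFR}. Our recursion is an explicit proof of cyclicity, available because the field $aF_j$ is transverse to the grading by $|S|$. Tilted fields are used in~\cite{FaribaultTschirhart}, and bases generated from one covector by commuting charges are used in~\cite{MailletNiccoli}. For $\kappa>0$, Chen, Huang, and Wu~\cite{ChenHuangWu} turn the linear BPZ system into a system of Knizhnik--Zamolodchikov type by a triangular change of coordinates; our argument may be viewed as a counterpart at $\kappa=0$.

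\subsection{Exactness of the joint eigenvalues}

To pass from~\eqref{eqn::quad} to~\eqref{eqn::BPZ}, we must know that the joint eigenvalues are gradients. This is a general fact about symmetric matrices.

\begin{proposition}\label{prop::exact}
Let $A_1(\bs x),\ldots,A_n(\bs x)$ be commuting symmetric operators on a Euclidean space of dimension $d$, depending smoothly on $\bs x\in\LX_n$. Suppose that their joint spectrum $\Sigma(\bs x)$ is simple for every $\bs x$, and that $\partial_iA_j=\partial_jA_i$ for all $i,j$. Then, modulo constants, exactly $d$ functions $\LV\in C^1(\LX_n\to\R)$ satisfy $\nabla\LV(\bs x)\in\Sigma(\bs x)$ for all $\bs x$. All of them are smooth.
\end{proposition}

The proof uses the classical Hellmann--Feynman formula for the derivative of an eigenvalue. The symmetry hypothesis is immediate for the Gaudin Hamiltonians, since
\begin{equation}\label{eqn::closed}
\partial_iT_j=\partial_iG_j=\frac{P_{ij}-I}{(x_i-x_j)^2},\qquad\text{for }i\ne j.
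\end{equation}

\paragraph*{Outline.}
Section~\ref{sec::pre} derives~\eqref{eqn::quad}, bounds the number of its solutions, and settles the case $\lambda<0$. Section~\ref{sec::Gaudin} proves Propositions~\ref{prop::spectrum} and~\ref{prop::exact} and Theorem~\ref{thm::main}. Appendix~\ref{sec::zero} recovers the count for $\lambda=0$ and is not needed for Theorem~\ref{thm::main}.

\section{Preliminaries}\label{sec::pre}

We will use $c_{ij}=-c_{ji}$ and, for distinct $i,j,k$, the identity
\begin{equation}\label{eqn::three}
c_{ij}c_{jk}+c_{jk}c_{ki}+c_{ki}c_{ij}=0,
\end{equation}
which becomes $(x_k-x_i)+(x_i-x_j)+(x_j-x_k)=0$ after division by $c_{ij}c_{jk}c_{ki}$.

\subsection{Reduction to quadratic equations}

The following shift of the gradient also occurs in the proof of~\cite[Lemma~3.3]{ChenWu}.

\begin{lemma}\label{lem::shift}
Fix $\lambda\in\R$, and let $\LU,\LV\in C^1(\LX_n\to\R)$ be related by~\eqref{eqn::shift}. Then $\LU$ satisfies~\eqref{eqn::BPZ} if and only if $\nabla\LV(\bs x)\in\Quad{\lambda}(\bs x)$ for all $\bs x\in\LX_n$.
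\end{lemma}

\begin{proof}
Write $\bs t=\nabla\LV$ and $B_j=\sum_{\ell\ne j}c_{j\ell}$, so that $\partial_j\LU=-2B_j-4t_j$. The left-hand side of~\eqref{eqn::BPZ} is then
\[
8\Big(t_j^2-\sum_{\ell\ne j}c_{j\ell}(t_\ell-t_j)\Big)
+2\Big(B_j^2-2\sum_{\ell\ne j}c_{j\ell}B_\ell-3\sum_{\ell\ne j}c_{j\ell}^2\Big).
\]
By~\eqref{eqn::three}, we have $c_{jk}c_{j\ell}=c_{j\ell}c_{\ell k}+c_{jk}c_{k\ell}$. Summing over ordered pairs of distinct $k,\ell\in[n]\setminus\{j\}$ gives
\[
B_j^2-\sum_{\ell\ne j}c_{j\ell}^2=2\sum_{\ell\ne j}c_{j\ell}(B_\ell+c_{j\ell}).
\]
Hence the second bracket vanishes.
\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem::upper}
Fix $\lambda\in\R$ and $\bs x\in\LX_n$. Then $\#\Quad{\lambda}(\bs x)\le2^n$.
\end{lemma}

\begin{proof}
Let $Z$ be a finite subset of $\Quad{\lambda}(\bs x)$. Every function on $Z$ is the restriction of a polynomial. By~\eqref{eqn::quad}, a monomial divisible by some $t_j^2$ agrees on $Z$ with a polynomial of smaller degree. So the $2^n$ square-free monomials span $\R^Z$, and $\#Z\le2^n$.
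\end{proof}

For $\lambda<0$, we send the points far apart, as in~\cite[Lemma~2.5]{ChenWu}.

\begin{lemma}\label{lem::negative}
Fix $\lambda<0$. Then $\Quad{\lambda}(\bs x)$ is empty for some $\bs x\in\LX_n$.
\end{lemma}

\begin{proof}
Set $\epsilon=\max_j\sum_{\ell\ne j}|c_{j\ell}|$. If $\bs t\in\Quad{\lambda}(\bs x)$, then~\eqref{eqn::quad} at an index $j$ maximizing $|t_j|$ gives
\[
\lambda/8\ge t_j^2-2\epsilon|t_j|\ge-\epsilon^2.
\]
This fails for $\bs x=(R,2R,\ldots,nR)$ with $R$ large, because $\epsilon\to0$ as $R\to\infty$.
\end{proof}

\section{Gaudin Hamiltonians}\label{sec::Gaudin}

\subsection{Proof of Proposition~\ref{prop::spectrum}}\label{subsec::spectrum}

We include the standard verification of commutativity.

\begin{lemma}\label{lem::commute}
Fix $a\in\R$ and $\bs x\in\LX_n$. The operators $T_1,\ldots,T_n$ are symmetric and commute.
\end{lemma}

\begin{proof}
The operators $F_j$ and $P_{j\ell}$ are permutation matrices of involutions, so they are symmetric. For distinct $i,j,k$, the flips satisfy
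\begin{equation}\label{eqn::flips}
[F_i,F_j]=0,\qquad [P_{ij},F_k]=0,\qquad P_{ij}F_iP_{ij}=F_j.
\end{equation}
Therefore $[F_i,G_j]+[G_i,F_j]=c_{ij}[P_{ij},F_i+F_j]=0$. Since equal or disjoint transpositions commute, what remains is
\[
[T_i,T_j]=[G_i,G_j]=\sum_{k\ne i,j}\Big(c_{ij}c_{jk}[P_{ij},P_{jk}]+c_{ki}c_{ij}[P_{ik},P_{ij}]+c_{jk}c_{ki}[P_{jk},P_{ik}]\Big).
\]
Each of $P_{ij},P_{jk},P_{ik}$ commutes with the sum of the other two. So the three commutators in the summand are equal, and the summand vanishes by~\eqref{eqn::three}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop::spectrum}]
Let $\psi\neq0$ satisfy $T_j\psi=t_j\psi$ for all $j\in[n]$. Evaluating at a set $S$ gives
\begin{equation}\label{eqn::eigen}
a\,\psi(S\,\triangle\,\{j\})=t_j\psi(S)-\sum_{\ell\ne j}c_{j\ell}\big(\psi(\tau_{j\ell}S)-\psi(S)\big).
\end{equation}
\begin{itemize}
\item The joint spectrum is simple. The right-hand side of~\eqref{eqn::eigen} involves only sets of size $|S|$. Since $a\ne0$, taking $j\notin S$ shows that if $\psi$ vanishes on all sets of size $k$, then it vanishes on all sets of size $k+1$. Hence $\psi(\emptyset)\ne0$. The linear form $\psi\mapsto\psi(\emptyset)$ is thus injective on each joint eigenspace, which must be a line.

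\item The joint spectrum is contained in $\Quad{\lambda}(\bs x)$. Normalize $\psi(\emptyset)=a$. With $S=\emptyset$, Eq.~\eqref{eqn::eigen} gives $\psi(\{j\})=t_j$ for every $j$. With $S=\{j\}$, it then reads
\[
a^2=t_j^2-\sum_{\ell\ne j}c_{j\ell}(t_\ell-t_j),
\]
which is~\eqref{eqn::quad}.
\end{itemize}
By Lemma~\ref{lem::commute} and the spectral theorem, $W$ is the direct sum of the joint eigenspaces. As these are lines, the joint spectrum has $2^n$ points. By Lemma~\ref{lem::upper}, it is all of $\Quad{\lambda}(\bs x)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop::exact} and Theorem~\ref{thm::main}}

\begin{proof}[Proof of Proposition~\ref{prop::exact}]
By the spectral theorem, $\#\Sigma(\bs x)=d$ for every $\bs x$. Fix $\bs x^0\in\LX_n$, and choose $\bs\theta\in\R^n$ such that $\bs t\mapsto\bs\theta\cdot\bs t$ is injective on $\Sigma(\bs x^0)$. Then $\sum_j\theta_jA_j(\bs x^0)$ has $d$ distinct eigenvalues. By the implicit function theorem, for $\bs x$ near $\bs x^0$, the operator $\sum_j\theta_jA_j(\bs x)$ has distinct eigenvalues and an orthonormal eigenbasis that is smooth in $\bs x$. Every $A_j$ commutes with this operator, so each basis vector $\psi$ is a joint eigenvector. Its eigenvalues $t_j=\langle\psi,A_j\psi\rangle$ are smooth, and
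\begin{equation}\label{eqn::HF}
\partial_it_j=\langle\psi,(\partial_iA_j)\psi\rangle+2t_j\langle\partial_i\psi,\psi\rangle
=\langle\psi,(\partial_iA_j)\psi\rangle=\partial_jt_i,
\end{equation}
where we used $\langle\psi,\psi\rangle=1$ and then $\partial_iA_j=\partial_jA_i$.

The set $\{(\bs x,\bs t):\bs t\in\Sigma(\bs x)\}$ is thus, locally over $\LX_n$, a disjoint union of $d$ smooth graphs. In other words, it is a $d$-sheeted covering of $\LX_n$. Since $\LX_n$ is convex, the covering is trivial. So it has exactly $d$ continuous sections, and they are smooth. By~\eqref{eqn::HF} and the Poincar\'e lemma, each section is the gradient of a smooth function, unique up to a constant. Conversely, the gradient of any $\LV$ as in the statement is a continuous section.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::main}]
By Lemma~\ref{lem::shift}, we have to count, modulo constants, the $C^1$ functions $\LV$ with $\nabla\LV(\bs x)\in\Quad{\lambda}(\bs x)$ for all $\bs x\in\LX_n$. For $\lambda<0$, there are none by Lemma~\ref{lem::negative}. For $\lambda>0$, Proposition~\ref{prop::spectrum} and~\eqref{eqn::closed} allow us to apply Proposition~\ref{prop::exact} with $A_j=T_j$, $\Sigma=\Quad{\lambda}$, and $d=2^n$. We obtain exactly $2^n$ classes of functions $\LV$, all smooth. The corresponding functions $\LU$ are smooth by~\eqref{eqn::shift}.
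\end{proof}

\begin{remark}
The refinement by the first Ward identity in~\cite[Theorem~B.1]{ChenWu} follows at once. We have $\sum_jT_j=a\sum_jF_j$, whose eigenvalues are $(n-2r)a$ with multiplicities $\binom nr$, for $0\le r\le n$. Also $\sum_j\partial_j\LU=-4\sum_jt_j$. So, for $\lambda>0$, exactly $\binom nr$ classes in $\Sol{\lambda}$ satisfy $\sum_j\partial_j\LU=-(n-2r)\sqrt{2\lambda}$. On the other hand, our proof does not yield the formula for $\LU$ in terms of quasi-exponentials given in~\cite[Section~3.4]{ChenWu}.
\end{remark}

\appendix
\section{The case $\lambda=0$}\label{sec::zero}

The following count is derived in~\cite{ChenWu} from the Schubert calculus of~\cite{MTVSchubert}. We obtain it from Proposition~\ref{prop::exact} instead.

\begin{theorem}[{\cite[Theorem~A.1]{ChenWu}}]\label{thm::zero}
Fix $n\ge2$. Then $\#\Sol{0}=\binom{n}{\lfloor n/2\rfloor}$, and every solution is smooth.
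\end{theorem}

At $a=0$, the recursion~\eqref{eqn::eigen} is lost. We restore it by keeping half of each flip. Define
\[
(D_j\psi)(S):=
\begin{cases}
\psi(S\cup\{j\}),&j\notin S,\\
0,&j\in S,
\end{cases}
\qquad N_j:=D_j+G_j,\qquad D:=\sum_jD_j=\sum_jN_j.
\]
The $D_j$ satisfy the relations~\eqref{eqn::flips}, so the $N_j$ commute by the proof of Lemma~\ref{lem::commute}. Let $W_k\subset W$ consist of the functions supported on sets of size $k$. Then $G_j$ preserves $W_k$, and $D_j$ maps $W_k$ to $W_{k-1}$.

\begin{lemma}\label{lem::zero_spectrum}
Fix $\bs x\in\LX_n$. The joint spectrum of $N_1,\ldots,N_n$ is simple and equals $\Quad{0}(\bs x)$.
\end{lemma}

\begin{proof}
The equation $N_j\psi=t_j\psi$ is~\eqref{eqn::eigen} with the left-hand side replaced by $\psi(S\cup\{j\})$ for $j\notin S$ and by $0$ for $j\in S$. The two items in the proof of Proposition~\ref{prop::spectrum}, with the normalization $\psi(\emptyset)=1$, show that the joint spectrum is simple and contained in $\Quad{0}(\bs x)$.

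For the reverse inclusion, write $\delta(\psi)=\psi(\emptyset)$ and $\bs N=(N_1,\ldots,N_n)$, and set $\bs y^S=\prod_{j\in S}y_j$. The number $\delta(\bs N^S\psi)$ is $\psi(S)$ plus a linear combination of values of $\psi$ on sets of smaller size. So the forms $\delta\circ\bs N^S$ are a basis of the dual of $W$. Given $\bs t\in\Quad{0}(\bs x)$, we may therefore choose $\psi$ with $\delta(\bs N^S\psi)=\bs t^S$ for all $S$; in particular, $\psi(\emptyset)=1$. Set
\[
R_j(\bs y):=y_j^2-\sum_{\ell\ne j}c_{j\ell}(y_\ell-y_j).
\]
Then $R_j(\bs t)=0$. Also $\delta\circ R_j(\bs N)=0$, because for every $\phi\in W$,
\[
\delta(N_j\phi)=\phi(\{j\}),\qquad
\delta(N_j^2\phi)=\sum_{\ell\ne j}c_{j\ell}\big(\phi(\{\ell\})-\phi(\{j\})\big).
\]
Modulo the ideal generated by the $R_j$, every polynomial $p$ is a combination of square-free monomials. Hence $\delta(p(\bs N)\psi)=p(\bs t)$ for all $p$. Taking $p=\bs y^S(y_j-t_j)$ for every $S$ gives $N_j\psi=t_j\psi$.
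\end{proof}

The next lemma is the usual $\mathfrak{sl}_2$ computation on subsets, followed by a triangularity argument like the one applied to the dilation matrix in~\cite{ChenHuangWu}.

\begin{lemma}\label{lem::zero_similar}
The space $K:=\ker D$ has dimension $\binom n{\lfloor n/2\rfloor}$. For each $\bs x\in\LX_n$, it is invariant under all $N_j$ and $G_j$, and the families $(N_j|_K)_j$ and $(G_j|_K)_j$ are simultaneously similar.
\end{lemma}

\begin{proof}
We have $K=\bigoplus_kK_k$ with $K_k=K\cap W_k$. Set $\Delta:=\sum_jx_jG_j=\sum_{j<\ell}(P_{j\ell}-I)$ and
\[
(E\psi)(S):=\sum_{j\in S,\ \ell\notin S}\psi(\tau_{j\ell}S).
\]
Since $(D^{\tp}\psi)(S)=\sum_{j\in S}\psi(S\setminus\{j\})$, we have on $W_k$
\[
D^{\tp}D=E+k,\qquad DD^{\tp}=E+n-k,\qquad \Delta=E-k(n-k).
\]
Thus $\Delta=-k(n+1-k)$ on $K_k$, and $DD^{\tp}=D^{\tp}D+n-2k$ on $W_k$. The latter identity shows that $K_k=0$ for $k>n/2$, and that $D:W_k\to W_{k-1}$ is onto for $1\le k\le n/2$. So $\dim K_k=\binom nk-\binom n{k-1}$ for $k\le n/2$, and these dimensions add up to $\binom n{\lfloor n/2\rfloor}$.

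The operator $D$ commutes with the $N_j$ and with the swaps. Hence $N_j$, $G_j$, and $D_j$ preserve $K$. The operator $M:=\sum_jx_jN_j=\Delta+\sum_jx_jD_j$ is block triangular on $K=\bigoplus_{k\le n/2}K_k$, and its diagonal blocks are the distinct scalars $-k(n+1-k)$. So $K$ is the direct sum of the corresponding eigenspaces $L_k\subset K_0\oplus\cdots\oplus K_k$ of $M$, and the projection $\pi_k:L_k\to K_k$ is bijective. Each $N_j$ commutes with $M$ and so preserves $L_k$. As $D_j$ lowers the level, $\pi_kN_j=G_j\pi_k$ on $L_k$. The map $\bigoplus_k\pi_k$ is the required similarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::zero}]
Since $D=\sum_jN_j$ is nilpotent, every joint eigenvector of the $N_j$ lies in $K$. By Lemmas~\ref{lem::zero_spectrum} and~\ref{lem::zero_similar}, the commuting symmetric operators $G_j|_K$ have simple joint spectrum, equal to $\Quad{0}(\bs x)$. The space $K$ does not depend on $\bs x$, so~\eqref{eqn::closed} restricts to it. Proposition~\ref{prop::exact} with $d=\binom n{\lfloor n/2\rfloor}$ and Lemma~\ref{lem::shift} complete the proof.
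\end{proof}

\end{document}
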